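\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\title{Optimal systems of real, complex and quaternionic biangular lines related to quadratic forms over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Line packings that meet the second Levenshtein bound are optimal, but few are known. Ganzhinov obtained one real and one complex infinite family from representations of $\SL(2,\F_q)$. We construct such packings from quadratic forms instead. For $q=2^n$ with $n\geq3$ odd we obtain $\varphi(n)/2$ pairwise inequivalent optimal systems of $q^2-1$ lines in $\mathbb{R}^{q-1}$, one of which is Ganzhinov's. For $q=5^n$ we obtain optimal systems of $(q^2-1)/4$ lines in $\mathbb{H}^{(q-1)/4}$. These appear to be the first infinite family of quaternionic biangular packings meeting the bound other than maximal sets of mutually unbiased bases. Every symplectic spread in characteristic $3$ or $5$ gives a complex or quaternionic packing, respectively, and for infinitely many $n$ the number of inequivalent packings is exponential in $n$.
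\end{abstract}
\bigskip

\section{Introduction}
In the line packing problem one places a given number of lines through the origin so that they are as far apart as possible. Let $\K$ be $\mathbb{R}$, $\mathbb{C}$ or the quaternions $\mathbb{H}$, and let $\cL$ be a set of $N$ lines in $\K^d$. The \emph{angle} between the lines spanned by unit vectors $x$ and $x'$ is the number $|\langle x,x'\rangle|$. The angles between distinct lines of $\cL$ form the \emph{angle set} $\mathcal{A}_\cL$, whose largest element is the \emph{coherence} $\mu_\cL$. The system is \emph{biangular} if $|\mathcal{A}_\cL|=2$, and \emph{optimal} if no $N$ lines in $\K^d$ have smaller coherence.

Put $\beta=\dim_{\mathbb{R}}\K$. For $N>d$ the second Levenshtein bound \cite{L} states that
\begin{equation}\label{eq:Lev}
\mu_\cL^2\geq\frac{(\beta+2)N-d(\beta d+2)}{(N-d)(\beta d+2)}.
\end{equation}
A system attaining equality is a projective 2-design with $\mathcal{A}_\cL\subseteq\{0,\mu_\cL\}$. Besides being optimal, it is universally optimal in the sense of Cohn and Kumar \cite{CK}.

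The classical biangular examples are the maximal sets of mutually unbiased bases (MUBs), see \cite{CCKS} for $\mathbb{R}$ and $\mathbb{C}$ and \cite{KQ} for $\mathbb{H}$. Further examples are collected in \cite{CKM,Haa,Hog}; over $\mathbb{H}$ there is, for instance, a system of 165 lines in $\mathbb{H}^5$. The first infinite families of a different kind are due to Ganzhinov \cite{G}. His main theorem gives a system of $q^2-1$ lines in $\mathbb{R}^{q-1}$ for each odd power $q\geq8$ of $2$. His second theorem gives $(q^2-1)/2$ lines in $\mathbb{C}^{(q-1)/2}$ for each power $q\geq9$ of $3$. Both come from representations of $\SL(2,\F_q)$. He also reports a second real system for $q=32$, found by computer. We know of no later extension of these families, which leaves the following question.

\begin{question}\label{Q1}
Do Ganzhinov's families have a quaternionic counterpart, and how many inequivalent packings share their parameters?
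\end{question}

Let $(p,\K)$ be one of $(2,\mathbb{R})$, $(3,\mathbb{C})$, $(5,\mathbb{H})$, and let $q=p^n$ with $n\geq2$. In this paper we study systems of
\begin{displaymath}
N=\frac{q^2-1}{p-1}\ \textrm{ lines in }\K^d,\qquad d=\frac{q-1}{p-1},\qquad\textrm{with angle set }\{0,\sqrt{p/q}\}.
\end{displaymath}
Such systems attain equality in \eqref{eq:Lev}. We prove the following.
\begin{enumerate}
\item Over $\mathbb{R}$ there are at least $\varphi(n)/2$ inequivalent systems if $n$ is odd, where $\varphi$ is Euler's function (Theorem \ref{thm:real}). There are none if $n$ is even (Remark \ref{rem:even}).
\item Over $\mathbb{H}$, as over $\mathbb{C}$, such systems exist for every $n\geq2$ (Theorem \ref{thm:odd}). They have twice as many lines as a maximal set of MUBs in the same dimension would have.
\item Over $\mathbb{C}$ and $\mathbb{H}$ there are at least $(q^{1/4}-1)/n$ inequivalent systems whenever $n$ is divisible by $4$ and is not a power of $2$ (Corollary \ref{cor:count}).
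\end{enumerate}
The first result strengthens the main theorem of \cite{G}, and its proof needs neither representation theory nor Gauss sums. The real and complex parameters are those of \cite{G}, while the quaternionic parameters are new as far as we know. We do not determine the exact number of equivalence classes in any of the three cases.

Several earlier ideas are used. The real vectors generalize the cubic character sums of \cite{G} to the sums of Gold \cite{Gold}. The complex and quaternionic vectors are the odd parts of the MUBs attached to symplectic spreads in \cite{CCKS}, and the quaternionic structure is the classical one on the odd Weil representation for $q\equiv1\pmod4$. Deducing inequivalence of line systems from inequivalence of the underlying finite structures follows the example of \cite{CCKS,KM}.

The paper has four further sections. Section 2 fixes notation. Section 3 attaches a line system to a set of quadratic forms and shows that a linear space of forms can be recovered from its line system. Section 4 treats the real case, and Section 5 the complex and quaternionic cases.
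\bigskip

\section{Preliminaries}

From now on $(p,\K)$, $q=p^n$ and $d$ are as above, and $\zeta=e^{2\pi i/p}$. We have $\beta=p-1$ and $\beta d+2=q+1$. For $N=(q+1)d$ the right-hand side of \eqref{eq:Lev} is therefore
\begin{equation}\label{eq:param}
\frac{(p+1)(q+1)d-d(q+1)}{qd(q+1)}=\frac{p}{q}.
\end{equation}

Let $Q$ be a quadratic form on a finite vector space $X$ over $\F_p$. Its \emph{polar form} is $b(x,z)=Q(x+z)-Q(x)-Q(z)$, and its \emph{radical} $R$ is the set of $x$ with $b(x,z)=0$ for all $z$. The form is \emph{nonsingular} if $Q(x)\neq0$ for every nonzero $x\in R$. For odd $p$ this means that $R=0$.

If $p=2$, then $b$ is alternating, so $\dim X-\dim R$ is even. Linear functions are quadratic forms in this case, and $Q$ is linear on $R$. Hence
\begin{equation}\label{eq:square}
\Big(\sum_{x\in X}(-1)^{Q(x)}\Big)^2=\sum_{z\in X}(-1)^{Q(z)}\sum_{x\in X}(-1)^{b(x,z)}=
\begin{cases}
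|X||R|,&\text{if $Q$ vanishes on $R$}\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
If $p$ is odd and $S$ is an invertible symmetric $n\times n$ matrix over $\F_p$, then completing the square gives
\begin{equation}\label{eq:gauss}
\sum_{s\in\F_p^n}\zeta^{s^TSs+z^Ts}=\gamma\,\zeta^{-z^TS^{-1}z/4}\quad\textrm{for all }z\in\F_p^n,
\end{equation}
where $\gamma$ depends only on $S$ and $|\gamma|=\sqrt q$.

Next we define the space $E(X)$ in which the lines will lie.
\begin{itemize}
\item For $p=2$, it consists of the real functions on $X$ that vanish at $0$.
\item For $p=3$ and $p=5$, it consists of the complex functions on $X$ with $f(-x)=-f(x)$.
\end{itemize}
In all cases $E(X)$ has real dimension $|X|-1$, and we put $(f,g)=\sum_xf(x)\overline{g(x)}$. For $p=5$ define
\begin{displaymath}
Jf(x)=\overline{f(2x)}.
\end{displaymath}
This is a conjugate-linear isometry with $J^2f(x)=f(4x)=-f(x)$. Thus multiplication by $i$ and the map $J$ make $E(X)$ a quaternionic Hilbert space, in which the line through $f$ is $\mathbb{C}f+\mathbb{C}Jf$. Consequently, for each of the three primes, $E(X)$ is a Hilbert space over $\K$ of dimension $(|X|-1)/(p-1)$. In particular $E(\F_p)$ is one-dimensional. The angle between two lines is the length of the orthogonal projection of any unit vector of one line onto the other.

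Two line systems are \emph{equivalent} if some real-linear isometry carries the lines of the first, regarded as real subspaces, onto the lines of the second. This includes all $\K$-linear isometries and, over $\mathbb{C}$, the conjugate-linear ones.
\bigskip

\section{Line systems attached to sets of quadratic forms}

Let $V$ be an $n$-dimensional vector space over $\F_p$, so that $E(V)\cong\K^d$. For nonzero $s\in V$ let $E_s$ be the space of functions in $E(V)$ supported on $\F_ps$, and let $P_s$ be the orthogonal projection onto $E_s$. The spaces $E_s$ are $d$ mutually orthogonal lines, indexed by the points of the projective space of $V$. We call them the \emph{coordinate lines} and denote their set by $\Delta$.

For each nonzero linear functional $y$ on $V$ fix a function $\varepsilon_y:V\to\{\pm1\}$. These signs are needed only for $p=2$, and for odd $p$ we always take $\varepsilon_y=1$. Given a quadratic form $Q$ on $V$, define $A_{Q,y}:E(\F_p)\to E(V)$ by
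\begin{displaymath}
(A_{Q,y}\phi)(s)=\sqrt{p/q}\;\varepsilon_y(s)\,\zeta^{Q(s)}\phi(y(s)).
\end{displaymath}
This map is an isometry, because $y$ takes each value $q/p$ times. It is $\K$-linear, since for $p=5$ the identity $\overline{\zeta^{Q(2s)}}=\zeta^{Q(s)}$ shows that it commutes with $J$. Its image $\ell(Q,y)$ is therefore a line. This line does not change when $y$ is multiplied by a nonzero scalar.

\begin{definition}\label{def:L}
A set $\cQ$ of $q$ quadratic forms on $V$ is \emph{admissible} if the difference of any two distinct members is nonsingular. The associated line system is
\begin{displaymath}
\cL(\cQ,\varepsilon)=\Delta\cup\{\ell(Q,y)\mid Q\in\cQ,\ y\neq0\}.
\end{displaymath}
\end{definition}

The system has at most $(q+1)d$ lines. Let $D$ be the operator on $E(\F_p)$ given by $D\phi(\lambda)=\zeta^{\lambda^2}\phi(\lambda)$.

\begin{proposition}\label{prop:coord}
If $y(s)=1$, then
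\begin{equation}\label{eq:APA}
A_{Q_1,y}^*P_sA_{Q_2,y}=\frac pq\,D^{Q_2(s)-Q_1(s)}
\end{equation}
for all quadratic forms $Q_1,Q_2$. The angle between $\ell(Q,y)$ and $E_s$ is $0$ if $y(s)=0$ and $\sqrt{p/q}$ otherwise.
\end{proposition}
\begin{proof}
Let $y(s)=1$. Summing over the vectors $\lambda s$ gives
\begin{displaymath}
(P_sA_{Q_2,y}\phi,A_{Q_1,y}\psi)=\frac pq\sum_{\lambda\in\F_p}\zeta^{\lambda^2(Q_2(s)-Q_1(s))}\phi(\lambda)\overline{\psi(\lambda)},
\end{displaymath}
which is \eqref{eq:APA}. Taking $Q_1=Q_2$ and rescaling $s$ gives the angle whenever $y(s)\neq0$. If $y(s)=0$, every function in $\ell(Q,y)$ vanishes on $\F_ps$.
\end{proof}

The remaining angles are computed in Sections 4 and 5. In the rest of this section we show that the line system remembers $\cQ$ when $\cQ$ is closed under addition.

\begin{lemma}\label{lem:flat}
If $n\geq5$, a nonsingular quadratic form on $V$ is not constant on any affine subspace of codimension $2$.
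\end{lemma}
\begin{proof}
Suppose that $Q$ is constant on $s+X$, where $\dim X=n-2$. Then $Q(x)=-b(s,x)$ for all $x\in X$. So $Q$ is additive on $X$, that is, $b$ vanishes on $X\times X$. A vector $x\in X\cap R$ has $Q(x)=0$ and is therefore zero. Thus $X$ embeds in the nondegenerate space $V/R$ as a totally isotropic subspace. This gives $n-2\leq n/2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $n\geq5$, and let $\cQ$ and $\cQ'$ be admissible sets that are vector spaces over $\F_p$. Suppose that $\cL=\cL(\cQ,\varepsilon)$ and $\cL'=\cL(\cQ',\varepsilon')$ have $(q+1)d$ lines each and are equivalent. Then there is $g\in\GL(V)$ such that $\cQ'=\{Q\circ g\mid Q\in\cQ\}$.
\end{proposition}
\begin{proof}
Let $T$ be an isometry carrying $\cL'$ onto $\cL$. Write $\ell'(Q',y)$ for the lines of $\cL'$ outside $\Delta$.

\emph{Step 1: we may assume that $T\Delta=\Delta$.} We use a counting argument of Gleason \cite{Gl}. Let $G$ be the group of permutations of $\cL$ induced by isometries. Multiplication by $\zeta^Q$, for $Q\in\cQ$, fixes every coordinate line and sends $\ell(Q_1,y)$ to $\ell(Q_1+Q,y)$. These maps form a $p$-subgroup $U$ of $G$ whose orbits on $\cL\setminus\Delta$ all have length $q>d$. Hence $\Delta$ is the only $U$-invariant set of $d$ lines in $\cL$. It follows that the $G$-orbit $\mathcal{O}$ of the set $\Delta$ satisfies $|\mathcal{O}|\equiv1\pmod p$.

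Conjugating the corresponding group of $\cL'$ by $T$, we get a $p$-subgroup of $G$ whose only invariant set of $d$ lines is $T\Delta$. This subgroup fixes some member of $\mathcal{O}$, so $T\Delta\in\mathcal{O}$. We may thus compose $T$ with a symmetry of $\cL$ to get $T\Delta=\Delta$.

\emph{Step 2: we may assume that $T$ fixes every coordinate line.} The map $T$ now permutes the points of the projective space of $V$. By Proposition \ref{prop:coord}, the coordinate lines orthogonal to $\ell(Q,y)$ or to $\ell'(Q',y)$ correspond exactly to the points of $\ker y$. The permutation therefore maps hyperplanes to hyperplanes. By the fundamental theorem of projective geometry over the prime field $\F_p$, there is $g\in\GL(V)$ with $TE_s=E_{gs}$ for all $s\neq0$.

The isometry $f\mapsto f\circ g$ maps $E_{gs}$ to $E_s$. It maps $\cL$ to a system as in Definition \ref{def:L} whose set of forms is $\{Q\circ g\mid Q\in\cQ\}$. After composing $T$ with this isometry we may assume that $TE_s=E_s$ for all $s$, and we have to prove that $\cQ'=\cQ$. Note that $T$ now maps each line $\ell'(Q',y)$ to a line $\ell(Q,y)$ with the same $y$.

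\emph{Step 3: an invariant.} Fix $y$, put $H_y=\{s\in V\mid y(s)=1\}$, and let $\Pi_Q=A_{Q,y}A_{Q,y}^*$ be the projection onto $\ell(Q,y)$. Since $p\leq5$, every nonzero square in $\F_p$ is $\pm1$. So the trace of $D^c$ as a real-linear map is $(p-1)\cos(2\pi c/p)$. By \eqref{eq:APA}, for $s,t\in H_y$ and $Q_0=Q_2-Q_1$,
\begin{equation}\label{eq:barg}
\tr_{\mathbb{R}}(\Pi_{Q_1}P_s\Pi_{Q_2}P_t)=(p-1)\frac{p^2}{q^2}\cos\frac{2\pi(Q_0(s)-Q_0(t))}{p}.
\end{equation}
The left-hand side is a Bargmann-type invariant of the four lines, so it is preserved by $T$.

Let $Q'\in\cQ'$, and write $T\ell'(0,y)=\ell(Q_1,y)$ and $T\ell'(Q',y)=\ell(Q_2,y)$. By \eqref{eq:barg}, the two families of unit vectors $(\zeta^{Q'(s)})_{s\in H_y}$ and $(\zeta^{Q_0(s)})_{s\in H_y}$ in the Euclidean plane $\mathbb{C}$ have the same Gram matrix. They differ by a rotation or a reflection, so one of $Q'-Q_0$ and $Q'+Q_0$ is constant on $H_y$. Thus for every $y\neq0$ there is $Q_y\in\cQ$ such that $Q'-Q_y$ is constant on $H_y$.

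\emph{Step 4: conclusion.} If $y$ and $z$ are linearly independent, then $Q_y-Q_z\in\cQ$ is constant on $H_y\cap H_z$. Lemma \ref{lem:flat} gives $Q_y=Q_z$. Hence all the $Q_y$ equal a single form $Q\in\cQ$. Any two linearly independent vectors lie in a common $H_y$, so $Q'-Q$ is constant on $V\setminus\{0\}$. A quadratic form in at least three variables over a finite field has a nontrivial zero, so $Q'=Q$. This proves $\cQ'\subseteq\cQ$, and both sets have $q$ elements.
\end{proof}
\bigskip

\section{Sets of real biangular lines related to quadratic forms over $\F_{2^n}$}

In this section $p=2$, $n\geq3$ is odd and $V=\F_q$. Let $\Tr:\F_q\to\F_2$ be the trace and $\chi(x)=(-1)^{\Tr(x)}$. Fix a positive integer $k$ with $\gcd(k,n)=1$ and put $\sigma=2^k$. Since $\gcd(2k,n)=1$, the automorphism $x\mapsto x^{\sigma^2}$ has fixed field $\F_2$. In particular $\gcd(\sigma+1,q-1)=1$, so $x\mapsto x^{\sigma+1}$ permutes $\F_q$. For vectors and matrices over $\F_q$ the exponent $\sigma$ is applied entrywise.

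The construction rests on the next proposition. It resembles the analysis of the forms $\Tr(ax^{\sigma^3+1}+bx^{\sigma+1})$ in proofs of Kasami's theorem, see \cite{Dob}.

\begin{proposition}\label{prop:key}
Let $m$ be odd, let $M$ be an invertible $m\times m$ matrix over $\F_q$, and let $f(x)=\Tr(x^TMx^\sigma)$ for $x\in\F_q^m$. The radical $R$ of the quadratic form $f$ has odd dimension at most $m$ over $\F_2$. If the dimension is $m$, then $f$ does not vanish on $R$. In particular,
\begin{equation}\label{eq:three}
\sum_{x\in\F_q^3}\chi(x^TMx^\sigma)\in\{0,\pm\sqrt{2q^3}\}\quad\textrm{for all }M\in\GL(3,\F_q).
\end{equation}
\end{proposition}
\begin{proof}
Put $h(x,z)=x^TMz^\sigma$. The trace is invariant under $\sigma$, so the polar form of $f$ is
\begin{displaymath}
\Tr\big(h(x,z)+h(z,x)^\sigma\big)=\Tr\big((z^\sigma)^T(M^Tx+M^\sigma x^{\sigma^2})\big).
\end{displaymath}
Hence
\begin{equation}\label{eq:rad}
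R=\{x\in\F_q^m\mid M^\sigma x^{\sigma^2}=M^Tx\}.
\end{equation}
The dimension of $R$ is odd because $mn$ is odd.

We claim that vectors $x_i\in R$ which are independent over $\F_2$ are independent over $\F_q$. Otherwise take a relation $\sum c_ix_i=0$ with as few nonzero coefficients as possible, one of them equal to $1$. Raise it entrywise to the power $\sigma^2$ and multiply by $M^\sigma$. By \eqref{eq:rad} and the invertibility of $M$ we get $\sum c_i^{\sigma^2}x_i=0$. Subtracting the two relations and using minimality gives $c_i^{\sigma^2}=c_i$ for all $i$. So all $c_i$ lie in $\F_2$, a contradiction. The claim shows that $\dim R\leq m$.

For $x,z\in R$, equation \eqref{eq:rad} gives
\begin{displaymath}
h(x,z)^\sigma=(x^\sigma)^TM^\sigma z^{\sigma^2}=(x^\sigma)^TM^Tz=h(z,x).
\end{displaymath}
Applying this twice shows that $h(x,z)$ is fixed by $\sigma^2$. Thus on $R$ the form $h$ takes values in $\F_2$ and is symmetric.

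Suppose that $\dim R=m$, and let $B$ be the matrix whose columns $x_1,\ldots,x_m$ are a basis of $R$. By the claim $B$ is invertible. So $(h(x_i,x_j))_{i,j}=B^TMB^\sigma$ is an invertible symmetric matrix over $\F_2$ of odd order. Its diagonal is not zero, because an alternating matrix of odd order is singular. For some $i$ we therefore have $f(x_i)=\Tr(1)=1$.

Finally let $m=3$. Either $|R|=2$, or $f$ does not vanish on $R$. In both cases \eqref{eq:three} follows from \eqref{eq:square}.
\end{proof}

The case $m=1$ shows that $Q_a(s)=\Tr(as^{\sigma+1})$ is nonsingular for every $a\neq0$. Hence $\cQ_k=\{Q_a\mid a\in\F_q\}$ is an admissible vector space. The signs will be taken from Gold's sum \cite{Gold}
\begin{equation}\label{eq:W}
W(t)=\sum_{u\in\F_q}\chi(u^{\sigma+1}+tu)=\sum_{u\in\F_q}\chi(u^{\sigma+1}+tu^\sigma).
\end{equation}
The second expression arises from the first by substituting $u^\sigma$ for $u$. By \eqref{eq:rad} the form $\Tr(u^{\sigma+1}+tu)$ has radical $\F_2$, and its value at $1$ is $1+\Tr(t)$. So \eqref{eq:square} gives
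\begin{equation}\label{eq:Wval}
W(t)=0\textrm{ if }\Tr(t)=0,\qquad W(t)=\pm\sqrt{2q}\textrm{ if }\Tr(t)=1.
\end{equation}

\begin{definition}\label{def:real}
The line system $\cL_k$ in $E(\F_q)\cong\mathbb{R}^{q-1}$ consists of the coordinate lines and the lines spanned by the vectors
\begin{displaymath}
v_{a,y}(s)=\frac1q\,\chi(as^{\sigma+1})W(ys),\qquad a\in\F_q,\ y\in\F_q^*.
\end{displaymath}
\end{definition}

Identify $y\in\F_q^*$ with the functional $s\mapsto\Tr(ys)$. Let $\varepsilon_y(s)$ be the sign of $W(ys)$ when $W(ys)\neq0$, and $1$ otherwise. By \eqref{eq:Wval}, $v_{a,y}$ is a unit vector spanning $\ell(Q_a,y)$. Thus $\cL_k=\cL(\cQ_k,\varepsilon)$.

To tell the systems $\cL_k$ apart we need the inequivalence of Gold functions. This is known \cite{BCL}, and the special case required here has a short proof.

\begin{lemma}\label{lem:gold}
Let $k$ and $l$ be coprime to $n$. If $\cQ_k=\{Q\circ g\mid Q\in\cQ_l\}$ for an $\F_2$-linear bijection $g$ of $\F_q$, then $l\equiv\pm k\pmod n$.
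\end{lemma}
\begin{proof}
Put $\tau=2^l$. Every coordinate of $g(s)^{\tau+1}$ over $\F_2$ is a form in $\cQ_k$. Hence $g(s)^{\tau+1}=L(s^{\sigma+1})$ for an $\F_2$-linear map $L$. Write $g(s)=\sum_ic_is^{2^i}$, with indices taken modulo $n$. Then
\begin{displaymath}
L(s^{\sigma+1})=\sum_{i,j}c_ic_{j-l}^\tau\,s^{2^i+2^j}\quad\textrm{for all }s\in\F_q.
\end{displaymath}
Modulo $s^q-s$, the left-hand side involves only the monomials $s^{2^i+2^{i+k}}$. Suppose that $l\not\equiv\pm k$. Comparing the coefficients of $s^{2^{i+1}}$ and of $s^{2^i+2^{i+l}}$ gives
\begin{displaymath}
c_ic_{i-l}^\tau=0\quad\textrm{and}\quad c_i^{\tau+1}+c_{i+l}c_{i-l}^\tau=0\quad\textrm{for all }i.
\end{displaymath}
Choose $i$ with $c_i\neq0$. The first equation gives $c_{i-l}=0$, and then the second gives $c_i=0$, a contradiction.
\end{proof}

\noindent We can now prove our main result on real packings.

\begin{theorem}\label{thm:real}
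Let $q=2^n$ with $n\geq3$ odd, and let $\gcd(k,n)=1$. Then $\cL_k$ consists of $q^2-1$ lines in $\mathbb{R}^{q-1}$, has angle set $\{0,\sqrt{2/q}\}$, and attains equality in \eqref{eq:Lev}. Two such systems $\cL_k$ and $\cL_l$ are equivalent if and only if $l\equiv\pm k\pmod n$. In particular, there are at least $\varphi(n)/2$ inequivalent optimal systems of $q^2-1$ lines in $\mathbb{R}^{q-1}$.
\end{theorem}
\begin{proof}
The angles involving a coordinate line are given by Proposition \ref{prop:coord}. Let $(a,y)\neq(a',y')$. By the second expression in \eqref{eq:W},
\begin{displaymath}
q^2(v_{a,y},v_{a',y'})=\sum_{s,u,w\in\F_q}\chi\big((a+a')s^{\sigma+1}+ysu^\sigma+y'sw^\sigma+u^{\sigma+1}+w^{\sigma+1}\big).
\end{displaymath}
The argument of $\chi$ is $x^TMx^\sigma$, where
\begin{displaymath}
x=\begin{bmatrix}s\\u\\w\end{bmatrix},\qquad M=\begin{bmatrix}a+a'&y&y'\\0&1&0\\0&0&1\end{bmatrix}.
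\end{displaymath}
If $a\neq a'$, then $M$ is invertible, and \eqref{eq:three} gives $(v_{a,y},v_{a',y'})\in\{0,\pm\sqrt{2/q}\}$.

If $a=a'$, then $y\neq y'$. We use the first expression in \eqref{eq:W} and sum over $s$, which forces $yu=y'w$. This gives
\begin{displaymath}
q^2(v_{a,y},v_{a,y'})=q\sum_{u\in\F_q}\chi\big((1+(y/y')^{\sigma+1})u^{\sigma+1}\big)=0,
\end{displaymath}
because $x\mapsto x^{\sigma+1}$ is a permutation.

All these angles are smaller than $1$, so the $q^2-1$ lines are distinct. Equality in \eqref{eq:Lev} follows from \eqref{eq:param}.

Since $\Tr(as^{2^{n-k}+1})=\Tr(a^\sigma s^{\sigma+1})$, replacing $k$ by $-k$ modulo $n$ changes neither $\cQ_k$ nor $W$. So $\cL_l=\cL_k$ if $l\equiv\pm k$. The converse is trivial for $n=3$. For $n\geq5$ it follows from Proposition \ref{prop:equiv} and Lemma \ref{lem:gold}.
\end{proof}

\begin{remark}
The real system of \cite{G} is $\cL_1$. Apart from the coordinate lines, it is spanned by the functions $\chi(ax^2)J_\pi(yx)$, where $J_\pi$ is a Bessel function of $\F_{q^2}$. The proof of \cite[Theorem 1]{G} shows that $J_\pi(x)=q^{-1}\sum_u\chi(u+x^{-1}u^3)$. Substituting $x=s^3$ gives Definition \ref{def:real} with $\sigma=2$.
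\end{remark}

\begin{remark}
For $q=32$ the theorem gives two inequivalent systems of 1023 lines in $\mathbb{R}^{31}$. So the non-uniqueness observed by computer in \cite{G} has an explicit source, and it persists for every odd $n\geq5$. We have not compared $\cL_2$ with the system found by that search.
\end{remark}

\begin{remark}\label{rem:even}
The assumption that $n$ is odd cannot be dropped, by a standard integrality argument (compare \cite{BB}). A system of $N=q^2-1$ lines in $\mathbb{R}^{q-1}$ attaining \eqref{eq:Lev} has a Gram matrix $I+\sqrt{2/q}\,S$ with $S$ an integer matrix. Then $-\sqrt{q/2}$ is an eigenvalue of $S$ of multiplicity at least $N-(q-1)>N/2$. If $n$ were even, its algebraic conjugate $\sqrt{q/2}$ would have the same multiplicity, which is impossible.
\end{remark}
\bigskip

\section{Sets of complex and quaternionic biangular lines related to symplectic spreads}

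In this section $p\in\{3,5\}$ and $V=\F_p^n$, and we write functionals as $y(s)=y^Ts$. An admissible set is now the same thing as a set of $q$ symmetric matrices with invertible differences. Such sets are the coordinate description of symplectic spreads of $\F_p^{2n}$, see \cite{CCKS}. They exist for every $n$: identify $V$ with $\F_q$ and take the forms $\Tr(as^2)$, where $a\in\F_q$ and $\Tr$ is the trace to $\F_p$. As there are no signs, we write $\cL(\cQ)$ for the line system.

For $y\neq0$ put
\begin{displaymath}
f_{Q,y}(s)=\frac{1}{\sqrt{2q}}\,\zeta^{Q(s)}\big(\zeta^{y(s)}-\zeta^{-y(s)}\big).
\end{displaymath}
By orthogonality of characters these are unit vectors, and $(f_{Q,y},f_{Q,y'})=0$ unless $y'=\pm y$. The vectors $f_{Q,\lambda y}$ with $1\leq\lambda\leq(p-1)/2$ lie in $\ell(Q,y)$, so they form an orthonormal basis of it over $\mathbb{C}$.

\begin{proposition}\label{prop:odd}
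Suppose that $Q(s)-Q'(s)=s^TSs$ with $S$ symmetric and invertible. Then the angle between $\ell(Q,y)$ and $\ell(Q',y')$ is $0$ if $y^TS^{-1}y'=0$ and $\sqrt{p/q}$ otherwise.
\end{proposition}
\begin{proof}
Put $c=y^TS^{-1}y'$. Expanding the inner product into four sums and applying \eqref{eq:gauss}, we get
\begin{displaymath}
(f_{Q,y},f_{Q',y'})=\frac\gamma q\Big(\zeta^{-(y-y')^TS^{-1}(y-y')/4}-\zeta^{-(y+y')^TS^{-1}(y+y')/4}\Big).
\end{displaymath}
The two exponents differ by $c$, so $|(f_{Q,y},f_{Q',y'})|^2=|1-\zeta^c|^2/q$. Replacing $y'$ by $\lambda y'$ replaces $c$ by $\lambda c$. The projection of $f_{Q,y}$ onto $\ell(Q',y')$ therefore has squared length
\begin{displaymath}
\frac1q\sum_{\lambda=1}^{(p-1)/2}|1-\zeta^{\lambda c}|^2=\frac1q\sum_{\lambda\in\F_p}(1-\zeta^{\lambda c}).
\end{displaymath}
This equals $0$ if $c=0$ and $p/q$ otherwise.
\end{proof}

\noindent Together with the results of Section 3 this gives our second theorem.

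\begin{theorem}\label{thm:odd}
Let $q=p^n$ with $n\geq2$, and let $\cQ$ be any admissible set.
\begin{enumerate}
\item If $p=3$, then $\cL(\cQ)$ consists of $(q^2-1)/2$ lines in $\mathbb{C}^{(q-1)/2}$ and has angle set $\{0,\sqrt{3/q}\}$.
\item If $p=5$, then $\cL(\cQ)$ consists of $(q^2-1)/4$ lines in $\mathbb{H}^{(q-1)/4}$ and has angle set $\{0,\sqrt{5/q}\}$.
\end{enumerate}
In both cases $\cL(\cQ)$ attains equality in \eqref{eq:Lev}. For $n\geq5$, the number of inequivalent systems obtained in this way is at least the number of isotopy classes of commutative semifields of order $q$.
\end{theorem}
\begin{proof}
For fixed $Q$, the lines $\ell(Q,y)$ and $\ell(Q,y')$ are orthogonal when $y$ and $y'$ are not proportional. Propositions \ref{prop:coord} and \ref{prop:odd} give all remaining angles. Since $p/q<1$, the $(q+1)d$ lines are distinct, and \eqref{eq:param} gives equality in \eqref{eq:Lev}.

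A commutative semifield of order $q$ is given by a symmetric bilinear multiplication $*$ on $V$ with an identity and without zero divisors. Two of them are \emph{isotopic} if $s*'t=L(g_1s*g_2t)$ for some $L,g_1,g_2\in\GL(V)$. Let $\cQ_*$ be the space of forms $s\mapsto\alpha(s*s)$, where $\alpha$ runs over the linear functionals on $V$. The polar form $2\alpha(s*t)$ is nondegenerate for $\alpha\neq0$, because $t\mapsto s*t$ is a bijection for $s\neq0$. So $\cQ_*$ is an admissible vector space.

Suppose that $n\geq5$ and that $\cL(\cQ_*)$ and $\cL(\cQ_{*'})$ are equivalent. By Proposition \ref{prop:equiv} there is $g\in\GL(V)$ such that the coordinates of $s*'s$ and those of $gs*gs$ are two bases of the same space of forms. Thus $s*'s=L(gs*gs)$ for some $L\in\GL(V)$. Polarizing gives $s*'t=L(gs*gt)$, so the two semifields are isotopic.
\end{proof}

\begin{proposition}[G\"olo\u{g}lu, K\"olsch \cite{GK}]\label{prop:GK}
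Let $p$ be an odd prime, let $n$ be divisible by $4$, and let $n'$ be the odd part of $n$. There are at least $(n'-1)(p^{n/4}-1)/(2n)$ isotopy classes of commutative semifields of order $p^n$.
\end{proposition}

\begin{corollary}\label{cor:count}
Suppose that $n$ is divisible by $4$ and is not a power of $2$. For $q=3^n$ there are at least $(q^{1/4}-1)/n$ inequivalent optimal systems of $(q^2-1)/2$ lines in $\mathbb{C}^{(q-1)/2}$. For $q=5^n$ there are at least $(q^{1/4}-1)/n$ inequivalent optimal systems of $(q^2-1)/4$ lines in $\mathbb{H}^{(q-1)/4}$.
\end{corollary}
\begin{proof}
Here $n'\geq3$ and $n\geq12$, so the claim follows from Theorem \ref{thm:odd} and Proposition \ref{prop:GK}.
\end{proof}

\begin{remark}
The two smallest quaternionic cases are 156 lines in $\mathbb{H}^6$ with angle set $\{0,1/\sqrt5\}$ and 3906 lines in $\mathbb{H}^{31}$ with angle set $\{0,1/5\}$. In general the number of lines is $2d(2d+1)$, whereas a maximal set of MUBs in $\mathbb{H}^d$ has $d(2d+1)$ lines.
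\end{remark}

\begin{remark}
For $p=3$ and the forms $\Tr(as^2)$, the vectors $f_{Q,y}$ agree, up to phases and signs of coordinates, with the vectors spanning the complex system $\cL_{\pi_2}^+$ of \cite{G}.
\end{remark}

\begin{remark}
In characteristic $2$, the number of inequivalent maximal sets of MUBs is not bounded by any polynomial in the dimension \cite{CCKS,KM}. We have not been able to decide whether the same is true for any of the three families considered here. By Theorem \ref{thm:odd}, a superpolynomial number of commutative semifields of order $3^n$ or $5^n$ would settle the complex or the quaternionic case. In the real case we do not know whether there are any systems with these parameters besides the $\cL_k$.
\end{remark}

\end{document}
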